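# Uniform compactness of gradient flow lines and Floer cylinders at all energies, without a Morse–Bott condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stalljohann proved that moduli spaces of gradient flow lines are compact in the uniform topology below the spectral gap, under a condition that he verified for simply covered Morse–Bott families of Hamiltonian orbits. We replace his theorem by necessary and sufficient conditions valid at every energy. We then prove a compactness theorem for Floer cylinders of an *arbitrary* smooth Hamiltonian: up to breaking into at most countably many pieces, the velocities $\partial_su$ form a compact set in $W^{k,p}$ for every $k$ and every $p>1$. The endpoint $p=1$ gives compactness up to breaking in the uniform topology. It holds under a finite-dimensional condition on the time-one map. This condition covers analytic and definable maps and all orbits of nullity at most one. The endpoint can fail at nullity two.

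## 1. Introduction

### 1.1. Previous results

We recall the setting of [St1]. Let $(M,\operatorname{dist})$ be a metric space, and let $f$ and $G\ge0$ be continuous functions on $M$. Put $\operatorname{Crit}_c=G^{-1}(0)\cap f^{-1}(c)$, and call $c$ a critical value if this set is nonempty. Let $Z\subset\operatorname{Crit}_\zeta$ be compact. The *spectral gap* is
$$\mathfrak S=\inf\{\zeta-f(x): x\in G^{-1}(0)\setminus Z,\ f(x)\le\zeta\}.$$

Fix a class of continuous curves on closed intervals, called *flow lines*, which is invariant under restriction and translation and whose members satisfy $(f\circ\gamma)'=G\circ\gamma$. The energy of $\gamma$ is $\int G\circ\gamma$. Fix $E_0\ge0$ and $a\le a_1$. Let $\mathcal M$ be the set of flow lines on $[a,\infty)$ of energy at most $E_0$ that have a limit $\gamma(\infty)\in Z$. Consider two conditions.

**(A1)** Every sequence of flow lines on $[a,\infty)$ of energy at most $E_0$ has a subsequence converging locally uniformly on $[a_1,\infty)$ to a flow line.

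**(A2)** Every $z\in Z$ has an open neighbourhood $U$, with a metric $d_U$ inducing a coarser topology, such that the following holds. If $\gamma_n\in\mathcal M$, $s_n\to\infty$, $\gamma_n([s_n,\infty])\subset U$, and $\gamma_n(s_n)$ converges to a point of $Z\cap U$, then $d_U(\gamma_n(s_n),\gamma_n(\infty))\to0$.

Call $\mathcal M$ *uniformly compact* if every sequence in it has a subsequence converging uniformly on $[a_1,\infty]$. The main theorem of [St1] (Theorem A and its variant, Theorem 2.12) extends a result of Albers–Hein [AH]. It states that (A1), (A2) and $E_0<\mathfrak S$ imply uniform compactness.

For Floer cylinders, (A2) is deduced from an exponential decay estimate [St1, Theorem C]. That estimate assumes an autonomous Hamiltonian and a Morse–Bott family of orbits of minimal period one. The Rabinowitz analogue in [St2] also concerns a Morse–Bott family.

Compactness up to breaking is classical in Morse–Bott situations; see for example [BO]. For degenerate critical sets the closest results are the following.

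- In finite dimensions, gradient lines of analytic or definable functions have uniformly bounded length in compact sets [Lo, Ku].
- Solomon–Verbitsky [SV] proved that an individual finite-energy holomorphic curve has limits at its boundary punctures, provided the symplectic manifold and the Lagrangians are real analytic.
- Hale–Raugel [HR] proved convergence of individual orbits of gradient-like semiflows when the kernel is one-dimensional.
- For general smooth data, limits need not exist [PdM, Si].

### 1.2. The abstract theorem at all energies

Say that $\mathcal M$ *slides at level $c$* if there are $\gamma_n\in\mathcal M$ and $s_n\le t_n<\infty$, with $s_n\to\infty$, such that
$$f(\gamma_n(s_n))\to c,\qquad f(\gamma_n(t_n))\to c,\qquad \inf_n\operatorname{dist}(\gamma_n(s_n),\gamma_n(t_n))>0 .$$

**Theorem 1.** *Let $E_0$ be arbitrary. Assume (A1), and assume that $Z$ is open in $\operatorname{Crit}_\zeta$.*

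*(a) Condition (A2) holds if and only if $\mathcal M$ does not slide at level $\zeta$.*

*(b) Let $\gamma_n\in\mathcal M$ converge locally uniformly on $[a_1,\infty)$ to $\gamma$. Then $c(\gamma)=\lim_{s\to\infty}f(\gamma(s))$ is a critical value in $[\zeta-E_0,\zeta]$. Under (A2), the sequence converges uniformly on $[a_1,\infty]$ if and only if $c(\gamma)=\zeta$.*

*(c) $\mathcal M$ is uniformly compact if and only if (A2) holds and $c(\gamma)=\zeta$ for all such limits $\gamma$.*

*(d) Suppose that flow lines of zero energy are constant. For $\gamma\in\mathcal M$ define $\hat\gamma:[\zeta-E_0,\zeta]\to M$ by $\hat\gamma(f(\gamma(s)))=\gamma(s)$ for $s\in[a_1,\infty]$, extended as a constant to the left. Then $\{\hat\gamma:\gamma\in\mathcal M\}$ is relatively compact in the uniform topology if and only if $\mathcal M$ slides at no critical value.*

If $E_0<\mathfrak S$, then $Z=\operatorname{Crit}_\zeta$ and $\zeta$ is the only critical value in $[\zeta-E_0,\zeta]$. So (c) contains Stalljohann's theorem and its converse. Theorem 1 is elementary. Our main work is to control sliding for Floer cylinders near degenerate orbits.

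### 1.3. Floer cylinders

Let $(W,\omega)$ be symplectically aspherical. Let $H\in C^\infty(S^1\times W)$, and let $(J_t)_{t\in S^1}$ be any smooth family of compatible almost complex structures. Our convention is $\omega(\cdot,X_H)=dH$. Write $\phi^t$ for the Hamiltonian flow and $\phi=\phi^1$.

Let $\mathcal L$ be the space of smooth contractible loops. If $\omega$ is exact, one may instead take all smooth loops. Let $\mathcal A:\mathcal L\to\mathbb R$ be the action functional, so that
$$d\mathcal A(x)\xi=\int_0^1\omega(\xi,\dot x-X_H)\,dt,\qquad \|\nabla\mathcal A(x)\|=\|\dot x-X_H(x)\|_{L^2}.$$
Its gradient flow lines $s\mapsto u_s=u(s,\cdot)$ are the solutions of
$$\partial_su+J_t(u)(\partial_tu-X_H(u))=0.\tag{1}$$

Fix a compact set $K\subset W$, a compact interval $\Lambda\subset\mathbb R$ and $\sigma>0$. Let $I$ be $\mathbb R$ or $[0,\infty)$. For $A\subset\mathbb R$ write $A^\sigma=A+[-\sigma,\sigma]$, and let $|A|$ be its outer Lebesgue measure. Define:

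- $\mathcal F$, the set of solutions $u:I^\sigma\times S^1\to K$ of (1) with $u_s\in\mathcal L$ and $\mathcal A(u_s)\in\Lambda$ for all $s$;
- $\mathcal P$, the set of one-periodic orbits in $\mathcal L$ with image in $K$ and action in $\Lambda$.

Every $u\in\mathcal F$ has energy $E(u)\le|\Lambda|$. We embed $W$ in a Euclidean space in order to add maps and take Sobolev norms.

Let $x_0$ be a one-periodic orbit. Take a smooth chart centred at $q_0=x_0(0)$, a primitive $\lambda$ of $\omega$ near $q_0$, and a function $P$ with $dP=\phi^*\lambda-\lambda$. On a small closed cube $Q$ centred at $q_0$ put
$$F(q)=\phi(q)-q,\qquad S(q)=P(q)+\int_{[\phi(q),q]}\lambda,\qquad \Sigma(\varepsilon)=S\big(\{q\in Q:|F(q)|\le\varepsilon\}\big),\tag{2}$$
where $[\phi(q),q]$ is the oriented straight segment.

**Definition.** An increasing family of sets $V(\varepsilon)\subset\mathbb R$ is *thin* if $\varepsilon^{-2}|V(\varepsilon)|$ is integrable near $0$. The orbit $x_0$ is *tame* if $\Sigma(\varepsilon)$ is thin for some chart and some cube.

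Tameness depends only on the germs of $\phi$ and $\omega$ at $q_0$. In particular, it does not involve $J$.

**Theorem 2.** *Every sequence $u_n\in\mathcal F$ has a subsequence with the following properties. There are a solution $v_0$ of (1) on $I\times S^1$, at most countably many solutions $v_1,v_2,\dots$ on $\mathbb R\times S^1$ of positive energy, and shifts $s_n^j\in I$ with $s_n^0=0$. They satisfy $s_n^j-s_n^i\to\pm\infty$ for $i\ne j$, and $u_n(\cdot+s_n^j)\to v_j$ in $C^\infty_{\rm loc}$. Moreover:*

*(a) With no further assumption on $H$, for all $k\ge0$ and $1<p\le\infty$,*
$$\sup_{u\in\mathcal F}\|\partial_su\|_{W^{k,p}(I\times S^1)}<\infty,\qquad \sum_j\|\partial_sv_j\|_{W^{k,p}}<\infty,\tag{3}$$
$$\Big\|\partial_su_n-\sum_j\partial_sv_j(\cdot-s_n^j)\Big\|_{W^{k,p}(I\times S^1)}\longrightarrow0.\tag{4}$$

*(b) If all orbits in $\mathcal P$ are tame, then (3) and (4) also hold for $p=1$. In this case all $u\in\mathcal F$ and all $v_j$ converge in $C^\infty$ to orbits at their infinite ends, and $u_n(\infty)$ converges to some $x_+\in\mathcal P$. Uniformly on $I\times S^1$, with all derivatives,*
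$$u_n(s,t)-x_+(t)-\sum_j\big(v_j(s-s_n^j,t)-v_j(\infty,t)\big)\longrightarrow0.\tag{5}$$
*The ends of the pieces match: writing $j\succ i$ when $s_n^j-s_n^i\to+\infty$, for every $i$ we have*
$$v_i(\infty)+\sum_{j\succ i}\big(v_j(\infty)-v_j(-\infty)\big)=x_+.\tag{6}$$

By (6), $v_i(\infty)=v_j(-\infty)$ whenever $j$ immediately follows $i$.

The *nullity* of $x_0$ is $\dim\ker(d\phi(q_0)-\mathrm{id})$. Call $x_0$ *Morse–Bott* if this kernel is the tangent space at $q_0$ of a submanifold of fixed points.

**Theorem 3.** *An orbit $x_0$ is tame in each of the following cases.*

*(a) In some smooth chart, $C^{-1}R\le|F|^2\le CR$ near $q_0$, where $R$ is smooth and definable in an o-minimal expansion of the real field. This includes:*

- *Morse–Bott orbits;*
- *maps $\phi$ that are analytic or definable in some chart, with no such assumption on $\omega$, $H$ or $J$;*
- *fixed points of finite order of degeneracy, meaning that $|F(q)|\ge c|q-q_0|^N$ near $q_0$ for some $c>0$ and $N\in\mathbb N$.*

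*(b) The nullity is at most one.*

*(c) $H$ is autonomous, $x_0$ is nonconstant, and the nullity is at most two.*

*(d) Near $x_0$, the manifold is a symplectization $((0,\infty)\times Y,d(r\alpha))$ and $H=h(r)$ for an arbitrary smooth function $h$. Either $\alpha$ is real analytic, or its Reeb flow is Morse–Bott at the corresponding period.*

The proof of Theorem 2 shows that each $v_j$ with $j\ge1$ joins two different values of $\mathcal A(\mathcal P)$. If $\Lambda$ contains only one such value, then only $v_0$ occurs, and (5) says that $u_n\to v_0$ uniformly with all derivatives. For simply covered Morse–Bott orbits of convex radial Hamiltonians this recovers [St1, Theorem 4.9].

In general we need no restriction on the size of $\Lambda$, no spectral gap, no manifold of orbits and no convexity. In cases (b)–(d), the set $\mathcal A(\mathcal P)$ may be a Cantor set.

Section 6 gives a short proof of [St1, Theorem C] without the autonomy and minimal period assumptions. Section 7 shows that the range $p>1$ in Theorem 2(a) and the nullity bounds in Theorem 3 are optimal. We do not claim that tameness is necessary for (5).

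**Method.** We estimate the measure of the almost critical values of $\mathcal A$ by reducing to the pair $(F,S)$ and applying Yomdin's polynomial approximation method [Yo]. The passage from this estimate to flow lines is a version of the talweg argument [DK, BDLM]. The form of (4) is that of a profile decomposition [Ge].

Throughout, $C$ and $c$ in estimates denote positive constants that may change from line to line.

## 2. Proof of Theorem 1

For $\gamma_n\in\mathcal M$ and $s_n\ge a_1$, the shifted curves $\gamma_n(\cdot+s_n-a_1)$ restrict to elements of $\mathcal M$. Applying (A1) to them gives two facts.

(i) The closure $X$ of $\{\gamma(s):\gamma\in\mathcal M,\ s\ge a_1\}$ is compact.

(ii) If $f(\gamma_n(s_n+1))-f(\gamma_n(s_n))\to0$, then every limit point of $\gamma_n(s_n)$ lies in $G^{-1}(0)$. Indeed, $f$ is constant along the limiting flow line on $[a_1,a_1+1]$.

**(a)** If there is no sliding at $\zeta$, then (A2) holds with $U=M$ and $d_U=\operatorname{dist}$. To see this, choose $t_n\ge s_n$ with $\operatorname{dist}(\gamma_n(t_n),\gamma_n(\infty))<1/n$.

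Conversely, assume (A2), and suppose that $\gamma_n,s_n,t_n$ exhibit sliding at $\zeta$ by a distance of at least $\delta>0$. After passing to a subsequence, $\gamma_n(\infty)\to z\in Z$, and the compact connected sets $\gamma_n([s_n,\infty])\subset X$ converge in the Hausdorff metric to a connected set $D\ni z$. By (ii), $D\subset\operatorname{Crit}_\zeta$. Since $Z$ is open and closed in $\operatorname{Crit}_\zeta$, we get $D\subset Z$.

We now use the last-entry argument of [St1]. Choose $0<r<\delta/2$ so that the closed $r$-ball about $z$ lies in the neighbourhood $U$ from (A2). For large $n$ there is a last time $r_n\ge s_n$ with $\operatorname{dist}(\gamma_n(r_n),z)=r$. After that time the curve stays in the ball. A subsequence of $\gamma_n(r_n)$ converges to some $z_*\in D\subset Z$ at distance $r$ from $z$. But (A2) gives $d_U(z_*,z)=0$, a contradiction.

**(b)** The function $f\circ\gamma$ is nondecreasing with values in $[\zeta-E_0,\zeta]$, so $c(\gamma)$ exists. If $n_k\to\infty$ fast enough, then both $f(\gamma_{n_k}(k))$ and $f(\gamma_{n_k}(k+1))$ tend to $c(\gamma)$. By (i) and (ii), $c(\gamma)$ is critical.

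Uniform convergence on $[a_1,\infty]$ implies $c(\gamma)=\zeta$. Conversely, suppose that $c(\gamma)=\zeta$ and (A2) holds. For every $\varepsilon>0$ there is then a $T$ such that
$$\operatorname{diam}\gamma_n([T,\infty])\le\varepsilon\quad\text{for all large }n.$$
Otherwise we could choose $n_k$ with $f(\gamma_{n_k}(k))\to\zeta$ and $\operatorname{diam}\gamma_{n_k}([k,\infty])>\varepsilon$, contradicting (a). Together with uniform convergence on $[a_1,T]$, this shows that $\gamma_n:[a_1,\infty]\to X$ is uniformly Cauchy.

**(c)** The conditions are sufficient by (A1) and (b). Conversely, a sequence converging uniformly on $[a_1,\infty]$ cannot exhibit sliding, and its limit has $c(\gamma)=\zeta$. Now apply (a).

**(d)** The curves $\hat\gamma$ are well defined by the assumption on zero-energy flow lines. They are continuous because $f\circ\gamma$ is a quotient map from $[a_1,\infty]$ onto its image. By (i) and the Arzelà–Ascoli theorem, relative compactness is equivalent to equicontinuity. Equicontinuity excludes sliding.

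If equicontinuity fails, there are $\gamma_n\in\mathcal M$ and $a_1\le s_n\le t_n<\infty$ such that $\gamma_n(s_n)$ and $\gamma_n(t_n)$ stay a positive distance apart while their $f$-values tend to the same number $c$. Pass to a subsequence along which $\gamma_n(\cdot+s_n-a_1)$ converges locally uniformly to a flow line $\gamma$.

If a subsequence of $t_n-s_n$ had a finite limit, then $\gamma$ would contain a nonconstant segment of zero energy. Hence $t_n-s_n\to\infty$, and $\gamma$ is constant at a point of $\operatorname{Crit}_c$. Replacing $s_n$ by $s_n+T_n$, where $T_n\to\infty$ slowly enough, exhibits sliding at $c$. ∎

## 3. Almost critical values of the action

Normalize $P$ in (2) so that $S(q_0)=\mathcal A(x_0)$.

**Lemma 4.** *We have $|dS|\le C|F|$ on $Q$. Moreover, $x_0$ has a $C^0$-open neighbourhood $\mathcal U\subset\mathcal L$ such that for each $x\in\mathcal U$ there is $q\in Q$ with*
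$$|F(q)|\le C\|\nabla\mathcal A(x)\|,\qquad |\mathcal A(x)-S(q)|\le C\|\nabla\mathcal A(x)\|^2 .$$

*Proof.* For paths $y:[0,1]\to W$ near $q_0$ with $y(0)=\phi(y(1))$, put
$$\mathcal B(y)=\int y^*\lambda+P(y(1)).$$
A variation $\eta$ through such paths satisfies $\eta(0)=d\phi\,\eta(1)$. The boundary term $\lambda(\eta(1))-\lambda(\eta(0))$ therefore cancels $dP(\eta(1))$, and
$$d\mathcal B(y)\eta=\int_0^1\omega(\eta,\dot y)\,dt.$$
We have $S(q)=\mathcal B(y_q)$ for $y_q(t)=(1-t)\phi(q)+tq$. Hence
$$dS(q)v=\int_0^1\omega_{y_q(t)}\big((1-t)\,d\phi(q)v+tv,\ \dot y_q\big)\,dt,\qquad \dot y_q=-F(q).\tag{7}$$
This gives $|dS|\le C|F|$.

Choose a connected $C^0$-neighbourhood $\mathcal U$ of $x_0$ so small that $y(t)=(\phi^t)^{-1}(x(t))$ lies in $Q$ for all $x\in\mathcal U$ and $t\in[0,1]$. Then $y(0)=\phi(y(1))$ and $\dot x-X_H(x)=d\phi^t\,\dot y$. Since $\phi^t$ is symplectic, the functions $\mathcal A(x)$ and $\mathcal B(y)$ have the same differential on $\mathcal U$. They agree at $x_0$, so they are equal.

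The length $L$ of $y$ is at most $C\|\nabla\mathcal A(x)\|$. For $q=y(1)$ we have $|F(q)|\le L$. Finally, $\mathcal B(y)-\mathcal B(y_q)$ is the integral of $\lambda$ around a closed curve in $Q$ of length at most $2L$. Subtracting the constant form $\lambda_q$ does not change this integral, and shows that it is $O(L^2)$. ∎

The quadratic error in Lemma 4 needs care, because a small thickening can greatly increase the measure of a set with many components. The next lemma controls this effect.

We use the following fact of semialgebraic geometry [YC, Chapter 4]. Let $A$ be the subset of a cube of side $r$ in $\mathbb R^m$ defined by one polynomial inequality of degree at most $N$. Then $A$ has at most $C(m,N)$ components, and any two points of a component can be joined within it by a path of length at most $C(m,N)r$.

**Lemma 5.** *Let $F:Q\to\mathbb R^\ell$ and $S:Q\to\mathbb R$ be smooth on a closed cube $Q\subset\mathbb R^m$, with $|dS|\le C|F|$. Put $\Sigma(\varepsilon)=S(\{|F|\le\varepsilon\})$.*

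*(a) For $\delta>0$ and $0<\varepsilon\le1$, there are at most $C_\delta\varepsilon^{-\delta}$ intervals, each of length at most $C_\delta\varepsilon$, whose union contains $\Sigma(\varepsilon)$ and is contained in $\Sigma(3\varepsilon)$.*

*(b) If $\Sigma(\varepsilon)$ is thin, then so is $\Sigma(C_1\varepsilon)+[-C_1\varepsilon^{1+\kappa},C_1\varepsilon^{1+\kappa}]$ for all $C_1,\kappa>0$.*

*Proof.* Choose an integer $N\ge m/\delta$. Divide $Q$ into at most $C\varepsilon^{-m/N}$ equal cubes, on each of which $F$ differs by at most $\varepsilon$ from a Taylor polynomial $T$ of degree $N-1$. On each small cube,
$$\{|F|\le\varepsilon\}\subset\{|T|^2\le4\varepsilon^2\}\subset\{|F|\le3\varepsilon\}.$$
The middle set has a bounded number of components, each of bounded intrinsic diameter, and $|dS|\le C\varepsilon$ on it. The images of these components under $S$ are the intervals required in (a).

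Thickening these intervals gives
$$|\Sigma(\varepsilon)+[-\eta,\eta]|\le|\Sigma(3\varepsilon)|+2C_\delta\,\eta\,\varepsilon^{-\delta}.$$
Taking $\delta=\kappa/2$ proves (b). ∎

Define the set of almost critical values
$$V(\varepsilon)=\Lambda\cap\{\mathcal A(x):x\in\mathcal L,\ x(S^1)\subset K,\ \|\nabla\mathcal A(x)\|\le\varepsilon\}.$$
Call an exponent $p$ *admissible* if $1<p\le2$, or if $p=1$ and all orbits in $\mathcal P$ are tame.

**Proposition 6.** *For admissible $p$,*
$$\Omega_p(\varepsilon):=4\int_0^{2\varepsilon}|V(\tau)|\,\tau^{p-3}\,d\tau$$
*is finite, and hence tends to $0$ as $\varepsilon\to0$. Also, for all $\delta>0$ and $0<\eta\le1$, the set $\mathcal A(\mathcal P)$ is covered by at most $C_\delta\eta^{-\delta}$ intervals of length $\eta$.*

*Proof.* We first note the Palais–Smale property. Let $x_n\in\mathcal L$ have image in $K$ and action in $\Lambda$, and suppose $\|\nabla\mathcal A(x_n)\|\to0$. The sequence is bounded in $H^1$, so a subsequence converges uniformly. Since $\dot x_n-X_H(x_n)\to0$ in $L^2$, this subsequence converges in $H^1$ to an element of $\mathcal P$.

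In particular, $\mathcal P$ is compact. Cover it by finitely many neighbourhoods $\mathcal U_i$ from Lemma 4, using charts and cubes that witness tameness when $p=1$. By the Palais–Smale property, for small $\varepsilon$ every loop contributing to $V(\varepsilon)$ lies in some $\mathcal U_i$. Therefore
$$V(\varepsilon)\subset\bigcup_i\big(\Sigma_i(C\varepsilon)+[-C\varepsilon^2,C\varepsilon^2]\big).$$

Lemma 5(a) gives $|V(\varepsilon)|\le C_\delta\varepsilon^{1-\delta}$ for every $\delta>0$. Taking $\delta<p-1$ settles the case $p>1$. Lemma 5(b) settles the case $p=1$. The last assertion follows from Lemma 5(a), since $\mathcal A(\mathcal P)\subset\bigcup_i\Sigma_i(0)$. ∎

## 4. Proof of Theorem 2

For a solution $u$ put $g_u(s)=\|\partial_su(s,\cdot)\|_{L^2}=\|\nabla\mathcal A(u_s)\|$. Then $\frac{d}{ds}\mathcal A(u_s)=g_u^2$. Let $p$ be admissible.

### Step 1. Local estimates

Asphericity excludes bubbling. The standard compactness argument for (1) therefore bounds all derivatives of $u\in\mathcal F$ on $I^{\sigma/2}\times S^1$, uniformly in $u$ [Sa].

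Consequently, there is a radius $r\le\sigma/2$ such that $u$ maps each disc of radius $r$ centred in $I\times S^1$ into one of finitely many fixed charts. Differentiating (1) shows that on such a disc $\xi=\partial_su$ solves a homogeneous linear elliptic system
$$\partial_s\xi+J_t(u)\partial_t\xi+B\xi=0,$$
whose coefficients are uniformly bounded in every $C^k$. Interior estimates bound each derivative of $\xi$ at the centre by a constant times the $L^1$-norm of $\xi$ on the disc. Thus, for every multi-index $\alpha$,
$$|\partial^\alpha\partial_su(s,t)|\le C_\alpha\int_{s-\sigma}^{s+\sigma}g_u\qquad(s\in I).\tag{8}$$
By Jensen's inequality and Fubini's theorem, for closed $A\subset I$,
$$\|\partial_su\|_{W^{k,p}(A\times S^1)}^p\le C\int_{A^\sigma}g_u^p.\tag{9}$$

### Step 2. The slow part is uniformly small

The map $s\mapsto\mathcal A(u_s)$ is monotone and $C^1$, and it sends $\{g_u\le\tau\}$ into $V(\tau)$. Hence
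$$\int_{\{g_u\le\tau\}}g_u^2\le|V(\tau)|.$$
For $0<g\le\varepsilon$ and $1\le p\le2$ we have $g^{p-2}\le4\int_g^{2\varepsilon}\tau^{p-3}d\tau$. Multiply by $g^2$, put $g=g_u(s)$ and integrate in $s$. Fubini's theorem gives
$$\int_{\{g_u\le\varepsilon\}}g_u^p\le\Omega_p(\varepsilon).\tag{10}$$
In particular,
$$\int_{I^\sigma}g_u^p\le\Omega_p(1)+|\Lambda|.\tag{11}$$
With (9), this proves the first bound in (3).

### Step 3. Extraction of the pieces

Write $g_n=g_{u_n}$. Pass to a subsequence with $u_n\to v_0$ in $C^\infty_{\rm loc}(I\times S^1)$. Suppose that $s_n^0,\dots,s_n^l$ have been chosen. Along the current subsequence put
$$\beta_l=\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sup\{g_n(s):s\in I,\ |s-s_n^j|\ge R\text{ for all }j\le l\}.$$

If $\beta_l=0$, stop. Otherwise pass to a subsequence and choose $s_n^{l+1}\in I$ such that:

- $g_n(s_n^{l+1})\ge\beta_l/2$;
- $s_n^{l+1}-s_n^j\to\pm\infty$ for each $j\le l$;
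- $u_n(\cdot+s_n^{l+1})$ converges in $C^\infty_{\rm loc}(\mathbb R\times S^1)$ to a solution $v_{l+1}$.

The solutions $v_j$ with $j\ge1$ belong to the space $\mathcal F$ for $I=\mathbb R$, so Steps 1 and 2 apply to them. By (8), $E(v_{l+1})\ge c\beta_l^2$. Since the shifts diverge from each other, $\sum_jE(v_j)\le|\Lambda|$. So either the process stops or $\beta_l\to0$.

In the second case take a diagonal subsequence. For each $j$, set the finitely many undefined shifts $s_n^j$ equal to $0$. Passing to a subsequence does not increase $\beta_l$. The construction does not depend on $k$ or $p$.

### Step 4. Summability

By Fatou's lemma, $\partial_sv_0\in W^{k,p}$. By (9), it remains to prove $\sum_{j\ge1}\|g_{v_j}\|_{L^p}<\infty$. For $p=1$ this follows from (11), because divergence of the shifts gives
$$\sum_j\|g_{v_j}\|_{L^1}\le\liminf_n\|g_n\|_{L^1}.$$

Now let $p>1$. For $j\ge1$ put $a_j^\pm=\lim_{s\to\pm\infty}\mathcal A(v_j(s))$. These numbers lie in $\mathcal A(\mathcal P)$, by finiteness of the energy and the Palais–Smale property. The action is monotone along each $u_n$, so the intervals $(a_j^-,a_j^+)$ are pairwise disjoint. Their lengths are $E(v_j)$.

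The right endpoints of the intervals of length greater than $\eta$ are more than $\eta$ apart. Proposition 6 therefore gives
$$\#\{j\ge1:E(v_j)>\eta\}\le C_\delta\eta^{-\delta}\qquad(\delta>0,\ 0<\eta\le1).$$
Summing over dyadic $\eta$ shows that $\sum_jE(v_j)^\theta<\infty$ for every $\theta>0$.

Choose $p'\in(1,p)$. Interpolating between $L^{p'}$ and $L^2$, and using (11) for $p'$, gives $\|g_{v_j}\|_{L^p}\le CE(v_j)^\theta$ for some $\theta>0$ independent of $j$. This proves (3).

### Step 5. Strong convergence

Fix $\varepsilon>0$. Choose $l$ such that $\beta_l<\varepsilon$ and $\sum_{j>l}\|\partial_sv_j\|_{W^{k,p}}<\varepsilon$. Put
$$w_n=\partial_su_n-\sum_{j\le l}\partial_sv_j(\cdot-s_n^j),\qquad N_n=\{s\in I:|s-s_n^j|\ge R\text{ for all }j\le l\}.$$
Take $R>\sigma$. Since $s_n^0=0$, we have $N_n^\sigma\subset I$. Increase $R$ until both of the following hold:

- $g_n\le\varepsilon$ on $N_n^\sigma$ for all large $n$;
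- the $W^{k,p}$-norms of $\partial_sv_0,\dots,\partial_sv_l$ over $\{|s|\ge R\}$ have sum less than $\varepsilon$.

By (9) and (10), for large $n$,
$$\|w_n\|_{W^{k,p}(N_n\times S^1)}\le C\,\Omega_p(\varepsilon)^{1/p}+\varepsilon,$$
where $C$ does not depend on $\varepsilon$, $l$ or $R$.

On each of the remaining windows $\{s\in I:|s-s_n^i|\le R\}$, $i\le l$, the norm of $w_n$ tends to zero. Indeed, $u_n(\cdot+s_n^i)\to v_i$ smoothly on compact sets, and the terms with $j\ne i$ are tails of fixed $W^{k,p}$ functions.

Thus the upper limit of the norm in (4) is at most $C\Omega_p(\varepsilon)^{1/p}+2\varepsilon$. Letting $\varepsilon\to0$ proves (4) for admissible $p$. For $2<p\le\infty$, both (3) and (4) follow from the Sobolev embedding $W^{k+2,2}\subset W^{k,p}$.

### Step 6. Uniform convergence

Assume that all orbits in $\mathcal P$ are tame. The Sobolev inequality on the circle gives
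$$\int_I\|w(s,\cdot)\|_{C^k(S^1)}\,ds\le C\|w\|_{W^{k+1,1}(I\times S^1)}.$$
So (3) with $p=1$ implies that all the limits at infinite ends exist in $C^\infty$. They are orbits by (1).

Integrating (4) from $s$ to $\infty$ shows that
$$u_n(s)-u_n(\infty)-\sum_j\big(v_j(s-s_n^j)-v_j(\infty)\big)\to0$$
in every $C^k(S^1)$, uniformly in $s\in I$. By (3), limits may be taken termwise in this sum.

Setting $s=0$ shows that $u_n(\infty)$ converges to some $x_+\in\mathcal P$. This proves (5) with all $t$-derivatives. Derivatives involving $s$ are covered by (4) with $p=\infty$. Setting $s=s_n^i$ in (5) and letting $n\to\infty$ gives (6). ∎

**Remark (no sliding).** In the tame case, (10) gives
$$\int_s^{s'}g_u\le\Omega_1(\varepsilon)+\varepsilon^{-1}\big(\mathcal A(u_{s'})-\mathcal A(u_s)\big)\qquad(s\le s').$$
The loops $u_s$ with $u\in\mathcal F$ and $s\in I$ lie in a $C^\infty$-compact set, on which the $L^2$ and $C^\infty$ topologies agree. So there is no sliding at any level, and Theorem 1(d) applies as well.

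**Remark (finite dimensions).** Theorem 2 also holds for gradient lines of any smooth function $f$ in a compact subset of a Riemannian manifold. In a chart, take $F=df$ and $S=f$. Lemma 4 is then trivial, and (8) follows from the differential equation and Gronwall's inequality. The rest of the proof is unchanged.

## 5. Proof of Theorem 3

### Case (a)

We use Kurdyka's inequality [Ku, Theorem 1]. If $\rho$ is a positive definable $C^1$ function on a bounded open set, then there is a positive increasing $C^1$ function $\psi$ on an interval $(0,r)$ such that $\psi'(\rho)|\nabla\rho|\ge1$ wherever $\rho<r$. In particular, $\psi'$ is integrable near $0$.

Apply this to $\rho=\sqrt R$ on $U\setminus R^{-1}(0)$, where $U$ is a small ball about $q_0$. Let $q$ be close to $q_0$, with $\rho(q)>0$. The descending gradient line of $\rho$ from $q$, parametrized by $\tau=\rho$, has speed at most $\psi'(\tau)$. Its length is at most $\int_0^{\rho(q)}\psi'$, which tends to $0$ as $q\to q_0$. So it stays in $U$ and converges to a zero $q'$ of $R$ close to $q_0$. Since $|dS|\le C\rho$,
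$$|S(q)-S(q')|\le C\int_0^{\rho(q)}\tau\psi'(\tau)\,d\tau.\tag{12}$$

By cell decomposition [vdD], $U\cap R^{-1}(0)$ is a finite union of connected $C^1$ submanifolds. Since $dS$ vanishes there, $S$ takes only finitely many values on this set. Hence, for a small cube $Q$ and small $\varepsilon$,
$$|\Sigma(\varepsilon)|\le C\int_0^{C\varepsilon}\tau\psi'(\tau)\,d\tau.$$
By Fubini's theorem and the integrability of $\psi'$, the family $\Sigma(\varepsilon)$ is thin.

We record a stronger estimate for use in case (d). If $R$ is analytic, the Łojasiewicz inequality $|\nabla R|\ge cR^\theta$, with $\frac12\le\theta<1$ [Lo], allows us to take $\psi(\tau)=C\tau^\kappa$ with $\kappa=2-2\theta$. For $q$ close to $q_0$ we have $S(q')=S(q_0)$, so (12) becomes
$$|S(q)-S(q_0)|\le C|F(q)|^{1+\kappa}.\tag{13}$$

It remains to check the three listed examples.

- In the Morse–Bott case, choose coordinates $(z',z'')$ in which the submanifold of fixed points is $\{z''=0\}$. Then $F=L(z)z''$ with $L(0)$ injective, so we may take $R=|z''|^2$. Here $|dS|\le C|z''|$, so (13) holds with $\kappa=1$.
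- If $\phi$ is analytic or definable, take $R=|F|^2$. Analytic germs are definable in $\mathbb R_{\rm an}$.
- If $|F(q)|\ge c|q-q_0|^N$, the Taylor polynomial $T$ of $F$ of degree $N$ satisfies $|F-T|\le\frac12|F|$ near $q_0$. Take $R=|T|^2$.

### A one-variable criterion

**Lemma 7.** *Suppose there are $\kappa>0$ and a smooth function $b$ on a compact interval with the following property. For every $q$ near $q_0$ there is $\tau$ with*
$$|b'(\tau)|\le C|F(q)|,\qquad |S(q)-b(\tau)|\le C|F(q)|^{1+\kappa}.$$
*Then $\Sigma(\varepsilon)$ is thin for a small cube $Q$.*

*Proof.* Put $\Sigma_b(\varepsilon)=b(\{|b'|\le\varepsilon\})$. The area inequality and Fubini's theorem give
$$\int_0^\infty\frac{|\Sigma_b(\varepsilon)|}{\varepsilon^2}\,d\varepsilon\le\int_{\{b'\ne0\}}|b'(\tau)|\int_{|b'(\tau)|}^\infty\frac{d\varepsilon}{\varepsilon^2}\,d\tau=|\{b'\ne0\}|<\infty.$$
By assumption, $\Sigma(\varepsilon)\subset\Sigma_b(C\varepsilon)+[-C\varepsilon^{1+\kappa},C\varepsilon^{1+\kappa}]$. Apply Lemma 5(b) to the pair $(b',b)$. ∎

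### Case (b)

We treat any smooth pair $F:Q\to\mathbb R^\ell$, $S:Q\to\mathbb R$ on a cube $Q\subset\mathbb R^m$ with $|dS|\le C|F|$, $F(q_0)=0$ and $\dim\ker dF(q_0)\le1$.

Choose a linear map $\pi:\mathbb R^\ell\to\mathbb R^{m-1}$ such that $w=\pi\circ F$ is a submersion at $q_0$. Complete $w$ to local coordinates $(\tau,w)$, and regard $F$ and $S$ as functions of these coordinates. Since $|w|\le C|F(\tau,w)|$ and $F$ is Lipschitz,
$$|F(\tau,\theta w)|\le C|F(\tau,w)|\qquad(0\le\theta\le1).$$
For $b(\tau)=S(\tau,0)$ this gives
$$|b'(\tau)|\le C|F(\tau,w)|,\qquad |S(\tau,w)-b(\tau)|\le C|F(\tau,w)|^2.$$
Lemma 7 applies.

### Case (c)

Choose a chart in which $X_H=\partial_1$. Since $\phi$ commutes with the flow, $F$ is independent of the first coordinate. So is $S$, because (7) gives
$$\partial_1S(q)=\int_0^1\omega(X_H,\dot y_q)\,dt=H(\phi(q))-H(q)=0.$$
Restrict $F$ and $S$ to the hyperplane on which the first coordinate vanishes. The kernel of the restricted differential $dF(q_0)$ has dimension at most one, so the argument of case (b) applies.

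### Case (d)

Let $r_0$ be the radial coordinate of $q_0$, and put $T=h'(r_0)$. Choose flow-box coordinates $(\theta,z)$ on $Y$, centred at the projection of $q_0$, in which the Reeb field is $\partial_\theta$. Then $\alpha=d\theta+\beta$, where $\beta$ is a one-form in $z$. The time-$T$ Reeb flow has the form
$$(\theta,z)\mapsto(\theta+\nu(z),\chi(z)),\qquad \chi^*\beta-\beta=-d\nu,\qquad \nu(0)=0,\quad\chi(0)=0.$$
The function associated with $\chi$ and $\beta$ by (2) is
$$S_\chi(z)=-\nu(z)+\int_{[\chi(z),z]}\beta.$$

If $\alpha$ is analytic, we can choose the coordinates so that $\chi$ is analytic. If the Reeb flow is Morse–Bott, then $0$ is a Morse–Bott fixed point of $\chi$. Indeed, the fixed submanifold of the time-$T$ flow is invariant under $\partial_\theta$, and $d\chi(0)v=v$ implies $d\nu(0)v=0$. In both cases (13) gives, in suitable coordinates $z$,
$$|S_\chi(z)|\le C|\chi(z)-z|^{1+\kappa},\qquad\text{and hence}\qquad|\nu(z)|\le C|\chi(z)-z|.$$

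Take $\lambda=r\alpha$, for which $P=rh'(r)-h(r)$. In the coordinates $(r,\theta,z)$, direct substitution in (2) gives
$$F=\big(0,\ \nu(z)+h'(r)-T,\ \chi(z)-z\big),\qquad S=b(r)+rS_\chi(z),$$
where $b(r)=rT-h(r)$. Thus $|b'(r)|\le C|F|$ and $|S-b(r)|\le C|F|^{1+\kappa}$. Lemma 7 applies. ∎

## 6. Exponential decay

The following statement extends [St1, Theorem C] to time-dependent Hamiltonians and makes the coefficient explicit. It also confirms the expectation in [St1, Remark 4.1] that the minimal period assumption can be dropped.

No global assumption on $W$ or on the homotopy class is needed here. Near $x_0$ we let $\mathcal A$ denote the local action $\mathcal B$ from the proof of Lemma 4.

**Corollary 8.** *Let $x_0$ be a Morse–Bott orbit and put $\zeta=\mathcal A(x_0)$. There are a $C^2$-neighbourhood $\mathcal U$ of $x_0$ and constants $B,C>0$ such that every solution of (1) on $[s_0,\infty)\times S^1$ with all $u_s\in\mathcal U$ satisfies*
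$$|\partial_su(s,t)|\le C\,|\zeta-\mathcal A(u_{s_0})|^{1/4}\,e^{-B(s-s_0)}\qquad(s\ge s_0).$$
*The continuous function $|\zeta-\mathcal A|^{1/4}$ vanishes on all orbits in $\mathcal U$.*

*Proof.* By Lemma 4 and (13) with $\kappa=1$,
$$|\zeta-\mathcal A(x)|\le C\|\nabla\mathcal A(x)\|^2\tag{14}$$
on a small $C^2$-bounded neighbourhood $\mathcal U$. This proves the last assertion.

The action is bounded on $\mathcal U$, so $u$ has finite energy and $g_u(s_i)\to0$ along some sequence $s_i\to\infty$. By (14), the nonincreasing function $e(s)=\zeta-\mathcal A(u_s)$ tends to zero. Thus $e(s)=\int_s^\infty g_u^2$. Using (14) again gives $e'\le-4Be$ for some $B>0$, so $e(s)\le e(s_0)\exp(-4B(s-s_0))$.

The $C^2$-bound on the loops and equation (1) bound all derivatives of $u$ of order at most two. Hence $\partial_su$ is uniformly bounded and uniformly Lipschitz. If $\mu=|\partial_su(s,t)|$, then $|\partial_su|\ge\mu/2$ on a half-disc of radius $c\mu$ in $[s,\infty)\times S^1$. Therefore $e(s)\ge c\mu^4$, which proves the estimate. ∎

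## 7. Sharpness

Let $W=(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, with coordinates $(x,y)$ and its standard Kähler structure. The $t$-independent solutions of (1) are the flow lines of $-\nabla H$.

In both examples below, $H$ is smooth, even in $y$, and vanishes to infinite order on $\{y=0\}$. It also satisfies $\partial_yH>0$ for $y>0$. The lifted coordinate $x$ is therefore strictly monotone along every Hamiltonian trajectory outside $\{y=0\}$. So the contractible periodic orbits are exactly the constant loops on this circle. They form a set $Z$ of orbits of nullity two, and the spectral gap in the contractible component is infinite.

**Proposition 9.** *(a) There is such an $H$ with half-cylinders of arbitrarily small energy that have no limit. In particular, (3) fails for $p=1$.*

*(b) There is such an $H$ for which the space of half-cylinders in $\{|y|\le1\}$ that converge to $Z$ and have energy at most $E_0$ is not uniformly compact for any $E_0>0$.*

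*Proof.* (a) This is a variant of the classical spiral example [PdM]. For $y>0$ put $H=e^{-\Phi}$, where
$$\Phi=\frac1y-\frac{y^3}3+\sin\Big(x-\frac1y\Big).$$
Then $\partial_y\Phi\le-y^2<0$, so the even extension of $H$ has the properties listed above.

On the curve $x=1/y$ we have $-\nabla H=H\cdot(1,-y^2)$, which is tangent to the curve. A flow line starting on the curve therefore satisfies $y\to0$ and $x=1/y\to\infty$. It has infinite length and no limit. Its energy is the initial value of $H$, which can be made arbitrarily small.

(b) Put $H=h(y)(2+\cos x)$, where $h$ is even, $h(0)=0$, and
$$h'(y)=e^{-1/y}\big(\sin^2(1/y)+e^{-1/y}\big)\qquad(y>0).$$
For $0<y\le1$,
$$h(y)\ge\int_{1/y}^{1/y+\pi}w^{-2}e^{-w}\sin^2w\,dw\ge cy^2e^{-1/y}.$$
Hence, for $0<y_0\le1$,
$$\int_0^{y_0}\frac{h}{h'}\,dy\ge c\int_{1/y_0}^\infty\frac{dw}{w^4(\sin^2w+e^{-w})}=\infty.$$
The last integral diverges because the interval $[k\pi,k\pi+e^{-k\pi/2}]$ contributes at least $ck^{-4}e^{k\pi/2}$.

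The flow equations are
$$x'=h(y)\sin x,\qquad y'=-h'(y)(2+\cos x).$$
Every flow line starting at height $y_0$ has energy at most $3h(y_0)$ and satisfies $y\to0$. Along it,
$$\int h(y(s))\,ds\ge\frac13\int_0^{y_0}\frac h{h'}\,dy=\infty.$$
So the flow line starting at $(1/n,y_0)$ converges to $(\pi,0)$. As $n\to\infty$, these flow lines converge locally uniformly to the one starting at $(0,y_0)$, whose limit is $(0,0)$. No subsequence converges uniformly. Choosing $y_0$ with $3h(y_0)\le E_0$ finishes the proof. ∎

Thus Theorem 2(a) does not extend to $p=1$, and Theorem 3(b) does not extend to nullity two.

For Theorem 3(c), take the product of example (a) with $\mathbb C$ and add the Hamiltonian $\frac12(\pi|z|^2)^2$. Its one-periodic orbits on the circle $\pi|z|^2=1$ have nullity one. Let $K$ be the product of $\{|y|\le1\}$ with this circle. All contractible orbits in $K$ are nonconstant and have nullity three, and (3) still fails for $p=1$. So the nullity bound in Theorem 3(c) is also optimal.

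## References

[AH] P. Albers, D. Hein, *Cuplength estimates in Morse cohomology*, J. Topol. Anal. 8 (2016).

[BDLM] J. Bolte, A. Daniilidis, O. Ley, L. Mazet, *Characterizations of Łojasiewicz inequalities: subgradient flows, talweg, convexity*, Trans. Amer. Math. Soc. 362 (2010).

[BO] F. Bourgeois, A. Oancea, *Symplectic homology, autonomous Hamiltonians, and Morse–Bott moduli spaces*, Duke Math. J. 146 (2009).

[DK] D. D'Acunto, K. Kurdyka, *Bounds for gradient trajectories and geodesic diameter of real algebraic sets*, Bull. London Math. Soc. 38 (2006).

[Ge] P. Gérard, *Description du défaut de compacité de l'injection de Sobolev*, ESAIM Control Optim. Calc. Var. 3 (1998).

[HR] J. K. Hale, G. Raugel, *Convergence in gradient-like systems with applications to PDE*, Z. Angew. Math. Phys. 43 (1992).

[Ku] K. Kurdyka, *On gradients of functions definable in o-minimal structures*, Ann. Inst. Fourier 48 (1998).

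[Lo] S. Łojasiewicz, *Ensembles semi-analytiques*, IHÉS notes, 1965.

[PdM] J. Palis, W. de Melo, *Geometric Theory of Dynamical Systems*, Springer, 1982.

[Sa] D. Salamon, *Lectures on Floer homology*, IAS/Park City Math. Ser. 7, Amer. Math. Soc., 1999.

[Si] R. Siefring, *Finite-energy pseudoholomorphic planes with multiple asymptotic limits*, Math. Ann. 368 (2017).

[St1] T. Stalljohann, *Compactness of moduli spaces of gradient flow lines in the uniform topology*, arXiv preprint, April 2026.

[St2] T. Stalljohann, *Periodic orbits for perturbations of Zoll contact forms*, arXiv:2608.17578.

[SV] J. P. Solomon, M. Verbitsky, *Locality in the Fukaya category of a hyperkähler manifold*, Compos. Math. 155 (2019); arXiv:1805.00102.

[vdD] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[YC] Y. Yomdin, G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.

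[Yo] Y. Yomdin, *The geometry of critical and near-critical values of differentiable mappings*, Math. Ann. 264 (1983).
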